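\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bW}{\overline W}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Linear subspaces in smooth cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal number of $k$-planes in a smooth complex cubic
hypersurface of dimension $2k$ is $k^{(1+o(1))k}$ as $k\to\infty$. Thus, the
Fermat cubic has the largest possible growth exponent. The same holds for
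real $k$-planes in real cubics.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field of complex numbers.

\subsection{Principal results}
A smooth hypersurface $X\subset\PP^{2k+1}$ of degree $d\ge3$ contains finitely
many $k$-planes. Starr~\cite{Starr} asked for their maximal number. He noted
that there is a na\"\i ve upper bound growing as $d^{(k+1)^2}$, whereas the
Fermat hypersurface contains $(2k+1)!!\,d^{k+1}$ planes.

The question has mostly been studied in small dimensions. The maximum is of
order $d^2$ for $k=1$, which is classical (see~\cite{Starr}), and of order
$d^3$ for $k=2$, by a recent theorem of Beheshti and Mukhopadhyay~\cite{BM}.
We fix $d=3$ and let the dimension grow. Denote by $\nu_k$ the maximal number
of $k$-planes in a smooth cubic $X\subset\PP^{2k+1}$. Then $\nu_1=27$, by
Cayley and Salmon, and $\nu_2=405$, by Degtyarev, Itenberg, and
Ottem~\cite{DIO}; both values are attained by the Fermat cubic. The proof
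in~\cite{DIO} uses the Niemeier lattices and is specific to fourfolds. For
large~$k$, we know of no published bound better than exponential in~$k^2$.

Our main result determines the growth of $\nu_k$ on the logarithmic scale.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
There is a constant $C$ such that, for all $k\ge3$,
\[
3^{k+1}(2k+1)!!\le\nu_k\le k^k\exp\bigl(Ck\sqrt{\log k\,\log\log k}\,\bigr).
\]
In particular, $\log\nu_k\sim k\log k$.
\end{theorem}

The lower bound is the Fermat count; the new statement is the upper bound.

\begin{remark}
The theorem does not give the exact value of $\nu_k$, and we do not prove that
the Fermat cubic is extremal for each~$k$.
\end{remark}

\subsection{Further observations}
Restricting to real planes does not change the exponent.

\begin{addendum}[see \S\ref{proof.add}]\label{ad.real}
The maximal number of real $k$-planes in a smooth real cubic of dimension $2k$
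is $k^{(1+o(1))k}$.
\end{addendum}

We say that a $k$-plane $P\subset X$ is \emph{of Fermat type} if, in suitable
coordinates $t_0,\dots,t_k$ on~$P$, the partial derivatives of the equation
of~$X$ restrict to linear combinations of $t_0^2,\dots,t_k^2$. For such planes
the error factor is merely exponential.

\begin{addendum}[see \S\ref{proof.add}]\label{ad.Fermat}
There is a constant $C$ such that a smooth cubic of dimension $2k\ge2$ contains
at most $C^kk!$ planes of Fermat type.
\end{addendum}

\subsection{Idea of the proof}
Put $m=k+1$ and regard planes as $m$-dimensional subspaces of $V=\C^{2m}$. The
Hessian matrix at a generic point of a plane~$P$ turns $P$ into a commutative,
usually non-associative, algebra. Instead of planes, we count chains of ideals
of these algebras. Each ideal $I$ confines $P$ to a linear subspace
$N(I)\subset V$ that depends on~$I$ only. We show that each unit of codimension
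gained in this way costs a factor of about~$m$, and the total codimension is at
most~$m$.

An extension of an ideal by one dimension costs an extra factor of~$m$. These
factors are recovered when many extensions can be made in an arbitrary order.
What remains is an ideal $M$ with few one-dimensional quotients. We would like
to span $M$ by the iterates of a single multiplication operator, since this
leads to equations of degree $O(m)$. However, the choice of a generic operator
would introduce too many unknowns. We start with a suitable idempotent of~$M$,
which introduces none. Its equations confine a certain covector to a variety of
dimension $o(m)$, and a generic operator is then obtained from this covector by
a rational formula.

\subsection{Contents of the paper}
In \S\ref{S.gradient} we introduce ideals and prove a bound on linear syzygies.
In \S\ref{S.degree} we collect the required forms of B\'ezout's theorem.
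One-dimensional extensions are counted in \S\ref{S.one}, and ideals with few
one-dimensional quotients in \S\ref{S.few}. The two counts are combined in
\S\ref{S.proofs}.

\section{The gradient map}\label{S.gradient}
In this section we derive from the smoothness of $X$ a few properties of its
gradient map.

\subsection{Finite quadratic maps}
Fix $m=k+1$, $n=2m$, and $V=\C^n$. Let $f$ be the symmetric trilinear form
on~$V$ defining the smooth cubic~$X$, and put
\[
q(y,z):=f(y,z,\cdot\,)\in V^*,\qquad q(y):=q(y,y),\qquad
H_y:=q(y,\cdot\,)\colon V\to V^*.
\]
For subspaces $A,B\subset V$, we denote by $q(A,B)$ the span of all $q(a,b)$,
and we abbreviate $A':=q(A,A)$. The same notation is used for other quadratic
maps.

A quadratic map is \emph{finite} if its only zero is the origin. The map $q$ is
finite because $X$ is smooth. For a finite quadratic map,
\begin{equation}\label{eq.finite}
\text{$q(y)=\alpha(y)$ has finitely many solutions for any affine map $\alpha$,}
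\end{equation}
as there are no solutions at infinity. The next lemma is standard; for the rank
loci of the Hessian of a smooth cubic, cf.\ Bricalli, Favale, and
Pirola~\cite{BFP}.

\begin{lemma}\label{lem.rank}
Let $q\colon A\to B$ be a finite quadratic map and $\cY\subset A$ an irreducible
variety. Then $H_y$ is injective on $T_y\cY$ for generic $y\in\cY$. Hence,
$\dim A'\ge\dim A$, and the set $\{y\in A\mid\rank H_y\le\rho\}$ has dimension
at most~$\rho$.
\end{lemma}

\begin{proof}
The differential of $q$ at $y$ is $2H_y$, and in characteristic zero a finite
morphism is generically an immersion.
\end{proof}

We also use the following elementary fact, familiar from the theory of spaces of
matrices of bounded rank (see Flanders~\cite{Flanders}):
\begin{equation}\label{eq.constant}
\begin{gathered}
\text{in a family of linear maps of constant rank,}\\
\text{the derivative takes the kernel into the image.}
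\end{gathered}
\end{equation}

A \emph{plane} is an $m$-dimensional subspace $P\subset V$ on which $f$
vanishes. By Lemma~\ref{lem.rank}, the space $P'$ is the whole annihilator
$P^\perp$. A vector $x\in V$ is \emph{regular} if $H_x$ is invertible. A generic
vector $x\in P$ is regular: the map $H_x\colon P\to P^\perp$ is bijective, and
the induced map $V/P\to P^*$ is its transpose. Once a regular vector~$x$ has
been chosen, we put
\[
L_z:=H_x^{-1}H_z\colon V\to V,\qquad z\in V.
\]

\subsection{Ideals}
Let $A\subset V$ be a subspace containing a regular vector~$x$.

\begin{definition}
A subspace $I\subset A$ is an \emph{ideal} of $A$ if $\dim q(I,A)=\dim I$; in
this case $q(I,A)=I'=H_xI$. We put
\[
N(I):=\{z\in V\mid q(z,I)\subset I'\}\supset A.
\]
For an ideal $M$ of a plane~$P$, we denote by $M^-$ the intersection of $M$ with
all ideals of~$P$ that are hyperplanes in~$M$, and we put $s(M,P):=\dim M/M^-$.
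\end{definition}

\begin{lemma}\label{lem.ideal}
Let $I$ be an ideal of $A$.
\begin{enumerate}
\item The ideals of $A$ contained in $I$ are the subspaces of $I$ invariant
under all operators $L_z$, $z\in A$.
\item The induced quadratic map $\bar q\colon A/I\to V^*/I'$ is finite.
\item The space $I$ is an ideal of $N(I)$. If $A$ is a plane, then $I'$
annihilates $N(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement and the first half of the third are immediate. If $v\in A$
and $q(v)\in I'$, then $(I+\C v)'=I'$, so that $v\in I$ by Lemma~\ref{lem.rank}.
Finally, if $A$ is a plane, then $I'$ annihilates~$I$; hence $f(z,I,I)=0$ for
$z\in N(I)$.
\end{proof}

\subsection{Linear syzygies}
The following lemma restricts the first order deformations of a subspace~$U$ on
which $f$ vanishes, provided that $U'$ is not much larger than~$U$.

\begin{lemma}\label{lem.syzygy}
Let $U\subset V$ be a subspace, $\delta:=\dim U'-\dim U$, and let $\Omega$ be
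the space of linear maps $\psi\colon U\to V$ such that $f(\psi u,u,u)=0$ for all
$u\in U$. Then, for each $u\in U$, the restrictions to $U'$ of the vectors
$\psi u$, $\psi\in\Omega$, form a space of dimension at most~$6\delta$.
\end{lemma}

\begin{proof}
The dimension is maximal for generic $u$. Write this maximum as $c+\delta$ and
assume that $c>0$. Polarization gives
\[
f(\psi v,u,u)=-2f(\psi u,u,v),\qquad u,v\in U.
\]
For generic $u$, the subspace $H_uU\subset U'$ has codimension~$\delta$. Hence,
the linear forms $v\mapsto\langle q(u),\psi v\rangle$, $\psi\in\Omega$, span a
space of dimension at least~$c$.

Let $a:=\dim\PP(U)$, and take a generic subspace $\Pi\subset U'$ of dimension
$\delta+1$. By Bertini's theorem, the condition $q(u)\in\Pi$ defines a set
$S\subset\PP(U)$ of $2^a$ generic points, cut out by quadrics. Take generic
$\psi_1,\dots,\psi_c\in\Omega$ and consider the equations
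\[
\langle\xi,\psi_ju\rangle=0,\quad j=1,\dots,c,\qquad
(\xi,u)\in\PP(\Pi)\times\PP(U).
\]
They have bidegree $(1,1)$, and they hold with independent differentials at
each point $(q(u),u)$, $u\in S$. The components through these points have
dimension $a+\delta-c$, and their images in $\PP(U)$ have dimensions $a-c+i$
with $0\le i\le\delta$. By the bihomogeneous B\'ezout theorem, the images of
dimension $a-c+i$ have total degree at most~$\binom ci$. Cutting successively by
quadrics, we see that a variety of dimension~$e$ and degree~$d$ contains at most
$2^ed$ points of~$S$. Therefore,
\[
2^c\le\sum_{i\le\delta}\binom ci2^i\le4^\delta\sum_i\binom ci2^{-i}
=4^\delta(3/2)^c.
\]
Since $(4/3)^5>4$, we conclude that $c\le5\delta$.
\end{proof}

For $U=P$ we have $\delta=0$, and we recover the fact that planes are rigid,
hence finite in number.

\section{Degree bounds}\label{S.degree}
Our equations have high degree in some variables and low degree in the others.
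In this section we introduce weights that take this into account.

\subsection{Weighted degrees}
Consider an affine space whose coordinates are divided into at most three
groups, with \emph{weights} $a_j\ge1$. Let $Z$ be an irreducible subvariety and
$i=(i_j)$ a multi-index with $\sum i_j=\dim Z$. Denote by $\deg_iZ$ the number
of points of~$Z$ satisfying, for each~$j$, a generic system of $i_j$ affine
equations in the $j$-th group. Put
\[
D(Z):=\sum_i\deg_iZ\,\prod_ja_j^{i_j}.
\]
For a reducible variety, we add up over the irreducible components; thus, $D$
bounds their number. The \emph{cost} of a polynomial~$g$ of multidegree $(d_j)$
is $|g|:=\sum d_j/a_j$.

\begin{lemma}\label{lem.Bezout}
Let $\dim Z\le e$ and $\kappa\ge1$.
\begin{enumerate}
\item\label{i.free}
Adjoining free coordinates of weight~$1$ does not change $D(Z)$.
\item\label{i.cut}
Imposing an equation $g=0$ multiplies $D(Z)$ by at most $\max\{1,|g|\}$, and by
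at most $|g|$ if $g$ vanishes on no component. Imposing any number of equations
of cost at most~$\kappa$ multiplies $D(Z)$ by at most~$\kappa^e$.
\item\label{i.graph}
Adjoining any number of polynomials of cost at most $\kappa$ as new coordinates
of weight~$1$ multiplies $D(Z)$ by at most $(e+1)^2\kappa^e$.
\item\label{i.project}
Assume that there are two groups, $\mathbf x$ of weight $m$ and $\mathbf p$ of
weight~$1$. Let $\omega$ be a part of $\mathbf p$ such that
$\dim\omega(Z)\le c$. Then the closure $Z'$ of the projection of $Z$ to
$(\mathbf x,\omega)$, regarded as one group of weight~$m$, satisfies
$D(Z')\le2^em^cD(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $Z$ is irreducible and $\dim Z=e$. Item~\eqref{i.free} is
obvious. The $\deg_iZ$ are the multidegrees of the closure of $Z$ in a product
of projective spaces. If $g$ does not vanish on~$Z$, B\'ezout's theorem
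(see~\cite{Fulton}) gives
\[
\deg_i(Z\cap\{g=0\})\le\sum_jd_j\deg_{i+\epsilon_j}Z,
\]
where $\epsilon_j$ is the $j$-th unit multi-index. This proves the first half
of~\eqref{i.cut}. For the second half, cut each component that is not yet
contained in the zero set by one of the equations, and repeat at most $e$ times.

It follows that $e$ polynomials $g_1,\dots,g_e$ have at most $D(Z)\prod|g_j|$
isolated common zeros on~$Z$. Applied to the equations defining $\deg_i$ of the
graph, this bounds each of the at most $(e+1)^2$ terms of its weighted degree by
$\kappa^eD(Z)$, proving~\eqref{i.graph}.

For~\eqref{i.project}, let $i:=\dim Z'$. Then $\deg Z'$ is at most the number of
isolated points cut on~$Z$ by $i$ generic affine equations in
$(\mathbf x,\omega)$ and $e-i$ in~$\mathbf p$. Treating a copy of~$\omega$ as a
third group, we bound this number by
$\sum_l\binom il\deg_{(i-l,\,e-i,\,l)}Z$. The terms with $l>c$ vanish. In the
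other terms, the multidegree is at most $m^{l-i}D(Z)$, by the bound on isolated
zeros. Thus, $m^i\deg Z'\le2^im^cD(Z)$.
\end{proof}

\subsection{Critical values}
The solutions of our equations need not be isolated. We use Lagrange multipliers
to turn information on tangent spaces into a bound on dimension. Their
combination with multihomogeneous B\'ezout bounds is a known technique, see,
e.g., Safey El Din and Tr\'ebuchet~\cite{ST}.

Let $\cX$ be a smooth variety, $g_1,\dots,g_t$ regular functions, and
$\omega\colon\cX\to B$ a morphism to a vector space. For $\Lambda\subset B^*$,
put
\[
\Sigma_\Lambda:=\Bigl\{(\zeta,\lambda,\ell)\in\cX\times\C^t\times\Lambda\Bigm|
\text{all $g_j(\zeta)=0$, and
$\ell\circ d_\zeta\omega=\sum\lambda_jd_\zeta g_j$}\Bigr\}.
\]

\begin{lemma}\label{lem.polar}
For a generic affine subspace $\Lambda\subset B^*$ of dimension~$c$, we have
$\dim\omega(\Sigma_\Lambda)\le c$. Furthermore, a given common zero $\zeta$ of
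the $g_j$ lifts to $\Sigma_\Lambda$ if $d_\zeta\omega$ has rank at most~$c$ on
$\bigcap\ker d_\zeta g_j$.
\end{lemma}

\begin{proof}
The Liouville form $\langle\ell,d\omega\rangle$ vanishes on each smooth
subvariety of $\Sigma_{B^*}$. Hence, the image of $\Sigma_{B^*}$ in
$B\times B^*$ is isotropic and has dimension at most $\dim B$. Its intersection
with $B\times\Lambda$ has dimension at most~$c$. For the second statement, the
forms~$\ell$ admitting multipliers at~$\zeta$ constitute a subspace of
codimension at most~$c$, which meets~$\Lambda$.
\end{proof}

\section{One-dimensional extensions}\label{S.one}
This section contains the first of our two counts. Here and below, $C$ stands
for absolute constants, not necessarily the same.

\begin{theorem}[see \S\ref{proof.one}]\label{th.one}
Fix subspaces $E\subset N\subset V$ and an integer $\sigma\ge0$. There are at
most $(Cm)^{\sigma+1}$ subspaces $E_1\supset E$ with $\dim E_1/E=1$ such that
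\begin{enumerate}
\item $E$ and $E_1$ are ideals of some plane $P$ with $P\subset N\subset N(E)$, and
\item $N\cap N(E_1)$ has codimension $\sigma$ in $N$.
\end{enumerate}
\end{theorem}

It suffices to bound an arbitrary finite collection of such subspaces. All
generic choices are made with respect to this collection.

\subsection{The equations}
Put $\rho:=\sigma+1$. Choose a complement $A$ to $E$ in~$N$, and consider the
finite quadratic map $\bar q\colon A\to B:=V^*/E'$, with
$\bar H_v:=\bar q(v,\cdot\,)\colon A\to B$. Fix a generic form $\ell_0\in B^*$.
Each space $E_1$ can be written as $E+\C v$, where $v\in A$ satisfies
\begin{equation}\label{eq.one}
\textstyle\bigwedge^{\rho+1}\bar H_v=0,\qquad f(v,v,v)=0,\qquad
\ell_0(\bar q(v))=1.
\end{equation}
In fact, $\rank\bar H_v=\rho$, because $A\cap N(E_1)$ is the preimage under
$\bar H_v$ of the line $\C\bar q(v)$.

\begin{lemma}\label{lem.one}
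The differential of $\bar q$ vanishes on the Zariski tangent space
of~\eqref{eq.one} at each of these vectors~$v$.
\end{lemma}

\begin{proof}
We have $P=\C v\oplus P_0$, where $P_0:=\{z\in P\mid q(v,z)\in E'\}$. Let
$\dot v\in A$ be a tangent vector and $z,z'\in P_0$. The first equation implies
that $q(\dot v,z)\in q(v,N)+E'$. Since $E'$ annihilates~$N$, it follows that
$f(\dot v,z,z')=0$; for the same reason, $f(\dot v,v,z)=0$. The second equation
gives $f(\dot v,v,v)=0$. Thus, $\dot v$ annihilates $P'=P^\perp$, that is,
$\dot v\in P$. Then $\bar q(v,\dot v)$ is a multiple of $\bar q(v)$, and it
vanishes by the third equation.
\end{proof}

\subsection{Proof of Theorem~\ref{th.one}}\label{proof.one}
Let $a:=\dim A\le2m$, and take a generic affine subspace $\Pi\subset A$ of
dimension~$\rho$. By Lemma~\ref{lem.rank}, the equation $\bar q(u,v)=0$ defines
a subset of $A\times A$ of dimension at most~$a$. Hence, the scheme
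\[
Y:=\{(u,v)\in\Pi\times A\mid\bar q(u,v)=0\}
\]
has dimension at most $\rho$. For each of our vectors~$v$, the space $\Pi$ meets
$\ker\bar H_v$ at a generic point~$u$ of this kernel. By Lemma~\ref{lem.rank},
the map $\bar H_u$ is injective on $\ker\bar H_v$, so that
$\dim\ker\bar H_u\le\rho$. Therefore, the Zariski tangent space of~$Y$ at
$(u,v)$ has dimension at most~$2\rho$. Let $g_1,\dots,g_{2\rho}$ be generic
linear combinations of equations~\eqref{eq.one}. By Lemma~\ref{lem.one}, the
differential of $\omega:=\bar q(v)$ vanishes on the tangent space of
$Y_1:=Y\cap\{g_1=\dots=g_{2\rho}=0\}$ at $(u,v)$.

Apply Lemma~\ref{lem.polar}, with $c=0$, to the equations of $Y_1$ in
$\Pi\times A$. For a fixed generic $\ell\in B^*$, the resulting variety $\Sigma$
consists of the points $(u,v)\in Y_1$ together with multipliers
$\lambda\in\C^{2\rho}$, $\mu\in B^*$ such that
\begin{equation}\label{eq.mult}
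\mu\circ\bar H_u=F:=d_v\Bigl(\ell\circ\bar q-\sum\lambda_jg_j\Bigr),\qquad
\mu\circ\bar H_v|_{T\Pi}=0.
\end{equation}
All our vectors $v$ appear in $\Sigma$. On the other hand, $\bar q(v)$, and
hence $v$, takes finitely many values on~$\Sigma$. Thus, it suffices to bound the
number of components of~$\Sigma$.

Give weight $m$ to $u$, weight $\rho$ to $v$, and weight $1$ to all other
coordinates. Then $D(\Pi\times A)=m^\rho\rho^a$. Since $\dim Y\le\rho$, a
sequence of $a$ generic components of $\bar q(u,v)$ intersects properly. By
Lemma~\ref{lem.Bezout}\eqref{i.cut}, it cuts out a variety of dimension~$\rho$
and weighted degree at most
\[
m^\rho\rho^a(1/m+1/\rho)^a=m^\rho(1+\rho/m)^a\le(Cm)^\rho.
\]
The remaining equations of $Y_1$ have cost at most~$3$ and contribute a factor
of~$3^\rho$. Adjoin $\lambda$, so that the dimension is at most $3\rho$, and
then the components of~$F$, which have cost at most~$4$. This contributes
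$(3\rho+1)^24^{3\rho}$. Finally, adjoin~$\mu$ and impose~\eqref{eq.mult}. As $F$
is now a vector of coordinates, these are $a$ equations of cost at most $1+1/m$
and $\rho$ equations of cost at most~$2$. Altogether, $D(\Sigma)\le(Cm)^\rho$.
\qed

\section{Ideals with few one-dimensional quotients}\label{S.few}
From now on, $m$ is large and
\[
J:=\bigl\lceil\sqrt{\log m/\log\log m}\,\bigr\rceil.
\]
We write $\Theta$ for any factor bounded by
$\exp\bigl(Cm\sqrt{\log m\,\log\log m}\,\bigr)$, such as $J^{CJm}$ or
$m^{Cm/J}$. Our second count is as follows.

\begin{theorem}[see \S\ref{proof.few}]\label{th.few}
For each $\sigma\ge0$, there are at most $m^\sigma\Theta$ subspaces $M\subset V$
such that $M$ is an ideal of some plane $P$ with $s(M,P)<m/J$ and
$\codim N(M)=\sigma$.
\end{theorem}

Until \S\ref{proof.few}, we fix such a pair $M\subset P$, with $M\ne0$, and put
$N:=N(M)$. A \emph{subideal} is an ideal of~$N$ contained in~$M$. Each subideal
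is also an ideal of~$P$.

\subsection{Tight varieties}
An irreducible closed subvariety $\cY\subset M$ is \emph{tight} if
$\dim q(y,N)=\dim\cY$ for generic $y\in\cY$. For example, $M$ is tight. For a
generic point $y$ of a tight variety, we put
\[
W:=T_y\cY,\qquad\bW:=q(y,N),\qquad K:=\ker H_y\subset V,\qquad P_0:=P\cap K.
\]

\begin{lemma}\label{lem.tight}
In this notation,
\begin{enumerate}
\item $H_y\colon W\to\bW$ is bijective, $N=W\oplus(N\cap K)$, and $P=W\oplus P_0$;
\item $q(W,P_0)\subset\bW$;
\item $P^\perp=\bW+P_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem.rank}, and the second
from~\eqref{eq.constant} applied to the maps $H_y|_N$, $y\in\cY$. The pairs
$(y,z)$ with $z\in P_0$ form a variety of dimension~$m$. The map
$(y,z)\mapsto x:=y+z\in P$ has finite fibers, by~\eqref{eq.finite} applied to
$q(y)=H_xy$. Hence it is dominant, and $x$ is regular for a generic pair. Then
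\[
P^\perp=q(x,P)\subset q(y,P)+q(z,W)+q(z,P_0)\subset\bW+P_0'\subset P^\perp.
\qedhere
\]
\end{proof}

The next lemma produces a generic operator from a single generator of~$M$.

\begin{lemma}\label{lem.seed}
Assume that $v\in M$ lies in no proper subideal. Then the rational map
$N\dashrightarrow M$, $x\mapsto y:=H_x^{-1}q(v)$, is dominant. For generic~$x$,
the operator $L_y=H_x^{-1}H_y$ has a cyclic vector in~$M$.
\end{lemma}

\begin{proof}
Let $\cY$ be the closure of the image. The differential of the map is
$\dot x\mapsto-L_y\dot x$, so $\cY$ is tight. Choose a smooth dense open subset
of $q(\cY)$ such that, for each $y$ in its preimage $\cY^\circ\subset\cY$, the
tangent space at $q(y)$ is $q(y,N)$. Put
\[
Z:=\bigcap_{y\in\cY^\circ}q(y,N),\qquad I:=\{u\in M\mid q(u,N)\subset Z\}.
\]
We have $q(v)\in Z$, since $q(v)=q(y,x)$.

We claim that $q\colon I\to Z$ is surjective. Let $\xi\in Z$. The constant
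vector field $\xi$ is tangent to $q(\cY)$, so this variety is invariant under
the translations by~$\C\xi$. Given $y\in\cY^\circ$, for all but finitely many
$t\in\C$ we can therefore find $y_t\in\cY^\circ$ with
\[
q(y_t)=q(y)+t\xi,\qquad q(y_t,N)=q(y,N).
\]
Since $q$ is finite, the vectors $y_t/\sqrt t$ stay bounded as $t\to+\infty$. A
limit point $u\in M$ satisfies $q(u)=\xi$ and $q(u,N)\subset q(y,N)$. For
fixed~$u$, the last condition is closed on the irreducible variety $\cY^\circ$,
and $q^{-1}(\xi)$ is finite. Hence, one vector $u$ serves all $y\in\cY^\circ$,
which proves the claim.

Thus, $\dim I=\dim Z$, and $I$ is a subideal with $I'=Z\ni q(v)$. By
Lemma~\ref{lem.ideal}(2), we have $v\in I$. It follows that $I=M$ and
$\dim\cY\ge\dim Z=\dim M$.

In particular, $L_y$ is invertible on $M$ for generic~$x$. Suppose that, for
generic~$x$, it has an eigenvalue $\lambda$ with two independent eigenvectors
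in~$M$. These vectors lie in the kernel of $H_u$, where $u:=y-\lambda x\in N$.
By Lemma~\ref{lem.rank} applied to $q|_N$, the pairs $(u,\lambda)$ form a set of
dimension at most $\dim N-1$. On the other hand, $(u,\lambda)$ determines $x$ up
to finitely many choices, since $\lambda q(x)=q(v)-q(u,x)$ and $\lambda\ne0$.
This contradiction shows that all eigenspaces are lines.
\end{proof}

\subsection{An idempotent}
Given a regular vector $x$ and vectors $y,w,p_1,\dots,p_{2J}\in V$, we define
the \emph{words} to be $y$ and the vectors
\[
L_{p_{j_h}}\cdots L_{p_{j_1}}L_y^iw,\qquad
0\le i<m,\quad h\ge0,\quad 1\le j_1<\dots<j_h\le2J.
\]
If $x,p_j\in N$ and $y,w\in M$, then all words lie in $M$.

\begin{lemma}\label{lem.idempotent}
There is an irreducible variety $\Gamma\subset N\times M$ of solutions $(x,y)$
of the equation $q(y)=q(x,y)$, dominating $N$, with the following properties.
\begin{enumerate}
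\item The closure $\cY$ of the projection of $\Gamma$ to $M$ is tight, and its
generic point lies in no proper subideal.
\item For generic $(x,y)\in\Gamma$, $w\in W$, and $p_j\in N$, the span of the
words contains a subspace $U\ni y,w$ such that
\[
\dim U'-\dim U\le2m/J+3,\qquad\dim\bW-\dim q(y,U)\le3m/J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.}
Regard $M$ as a module over the operators $L_z$, $z\in N$. Let $R$ be the
intersection of the maximal proper subideals, and write
$M/R=S_1\oplus\dots\oplus S_\tau$ as a sum of simple modules. Fewer than $m/J$
of the summands are one-dimensional, as $s(M,P)<m/J$. We use the finite
quadratic map $\bar q$ on $N/R$. The spaces $S_i'=\bar q(S_i,N/R)$ are
independent, so $\bar q(S_i,S_j)=0$ for $i\ne j$.

Call $z\in N$ \emph{admissible} if
\begin{itemize}
\item[(a)] $H_z$ is injective on $R$;
\item[(b)] for each $i$, the kernel of $H_z\colon S_i\to S_i'$ is a line $\C v_i$;
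\item[(c)] $H_{v_i}$ has rank at least $2$ on $S_i$ whenever $\dim S_i\ge2$.
\end{itemize}
Let $\Delta_i\subset N/R$ be the hypersurface $\det(H_z|_{S_i})=0$. By
Lemma~\ref{lem.rank}, condition~(b) for this~$i$ holds at a generic point of
each component of~$\Delta_i$. So does~(c). Indeed, by the same lemma, the
vectors of rank at most~$1$ in~$S_i$ form finitely many lines. If (c) failed,
the line $\C v_i$ would be constant along a hypersurface. Then
$\bar q(v_i,\cdot\,)$ would have rank~$1$ on $N/R$, and $\C v_i$ would be a
proper submodule of~$S_i$.

Write $N/R=S_0\oplus S_1\oplus\dots\oplus S_\tau$. The equation of $\Delta_i$
depends only on the components in $S_0$ and $S_i$, and its restriction to $S_i$
is nonzero. Hence, having chosen a generic component in~$S_0$, we can satisfy
(b) and (c) independently for each~$i$. Adding a generic element of~$R$, we also
satisfy~(a). Thus, the admissible vectors form a nonempty open subset of an
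intersection of $\tau$ hypersurfaces. Let $\cZ$ be an irreducible component of
this set, and put
\[
\Gamma:=\{(y+z,y)\mid z\in\cZ,\ y\in M,\ q(y,z)=0\}.
\]
By (a) and (b), the kernel of $H_z|_M$ projects isomorphically onto
$\bigoplus\C v_i$. Hence, $\Gamma$ is irreducible and $\dim\Gamma\ge\dim N$. On
$\Gamma$ we have $q(y)=q(x,y)$ and $q(x-2y)=q(x)$. By~\eqref{eq.finite}, both
$x$ and $x-2y$ are generic in~$N$, and therefore regular, at a generic point
of~$\Gamma$.

At such a point, all components $y_i\in\C v_i$ of $y$ are nonzero. Modulo~$R$,
the subideal generated by $y$ contains $H_x^{-1}\bar q(y_i)\in S_i\setminus\{0\}$
for each~$i$. Hence, this subideal is~$M$.

\emph{Step 2: the spectrum.}
Let $(x,y)\in\Gamma$ be generic, $z:=x-y$, and $L:=L_y$. The operator
$1-2L=H_x^{-1}H_{x-2y}$ is invertible. Differentiating $q(y)=q(x,y)$, we get
\[
\dot y=(2L-1)^{-1}L\dot x,\qquad\dot z=(2L-1)^{-1}(L-1)\dot x,\qquad\dot x\in N.
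\]
Thus, $W=LN$, so $\cY$ is tight and (1) is proved. We also see that
$(L-1)M\subset T_z\cZ$. By Lemma~\ref{lem.rank}, the operator $L$ is injective
on $W\supset LM$, and $L-1=-H_x^{-1}H_z$ is injective on $(L-1)M$. Hence, the
eigenvalues $0$ and $1$ of $L|_M$ are semisimple.

For each eigenvalue $\lambda\ne0,1$ of $L|_M$, the eigenspace is a line. This is
proved as in Lemma~\ref{lem.seed}: the pair $(u,\lambda)$, where
$u:=y-\lambda x$, determines $x$ up to finitely many choices, since
\[
\lambda(1-\lambda)q(x)=(2\lambda-1)q(u,x)+q(u).
\]
On each $S_i$, the eigenvalue $1$ is simple by~(b). If $\dim S_i\ge2$, then
$L$ has rank at least~$2$ on $S_i$ by~(c), so it has an eigenvalue
$\lambda\ne0,1$ on~$S_i$.

\emph{Step 3: the subspace $U$.}
Let $U_0$ be the span of the vectors $L^iw$, and put
$U_j:=U_{j-1}+L_{p_j}U_{j-1}$. The generalized eigenspaces of $L|_M$ with
$\lambda\ne0,1$ are cyclic and lie in~$W$. Since $w\in W$ is generic, they lie
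in~$U_0$. In particular, the image of $U_0$ in $M/R$ meets nontrivially each
$S_i$ of dimension at least~$2$. Since $S_i$ is simple and $p_j$ is generic,
this intersection grows at each step until it fills~$S_i$. Thus, the image
of~$U_J$ contains all summands with $2\le\dim S_i\le J$. There are at most
$2m/J$ other summands.

The space $U_0+(M\cap K)$ contains the sum $G$ of all generalized eigenspaces
of $L|_M$ with $\lambda\ne1$. By~(a), we have $G\supset R$, and each $S_i$
contributes one dimension to $M/G$. Hence, $U_J+(M\cap K)$ has codimension at
most $2m/J$ in~$M$. Equivalently,
\begin{equation}\label{eq.UJ}
\dim\bW-\dim q(y,U_J)\le2m/J.
\end{equation}

Choose $j$ with $J\le j<2J$ and $\dim U_{j+1}/U_j\le m/J$. Among the maps
$U_j\to M/U_j$ induced by $L_p$, $p\in N$, the one given by $p_{j+1}$ has
maximal rank. Let $U^\circ$ be its kernel; it has codimension at most $m/J$
in~$U_j$. By~\eqref{eq.constant}, we have $L_pU^\circ\subset U_{j+1}$ for all
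$p\in N$. Put $U:=U^\circ+\C y+\C w$. Then $U'$ lies in the span of
$H_xU_{j+1}$, $q(y)$, $q(y,w)$, and $q(w)$. This gives the first inequality
in~(2), and~\eqref{eq.UJ} gives the second.
\end{proof}

\subsection{The equations}\label{s.equations}
Let $\cX\subset V^{2J+3}$ be the open set of tuples
$\zeta=(x,y,w,p_1,\dots,p_{2J})$ with $x$ regular, and put
\[
\omega(\zeta):=q(y,w)\in V^*.
\]
Given an integer $\rho$ and affine subspaces $\Pi_1,\Pi_2\subset V^*$, consider
the following system of equations on~$\cX$:
\begin{itemize}
\item[(E1)] $f(a_1,a_2,a_3)=0$ for all words $a_1,a_2,a_3$;
\item[(E2)] the minors of size $\rho+1$ of $H_y+\epsilon H_w$ vanish modulo $\epsilon^2$;
\item[(E3)] $q(y)\in\Pi_1$ and $q(y,w)\in\Pi_2$.
\end{itemize}
The system makes no reference to $M$ or $P$.

\begin{lemma}\label{lem.rigid}
Let $y$ be a generic point of a tight variety $\cY\subset M$, and let
$\rho=\rank H_y$. Let $\zeta\in\cX$ be a tuple with $x,p_j\in N$ and
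$w\in W\setminus\{0\}$ that satisfies \textup{(E3)}. Assume that
$T\Pi_2\cap\bW=0$, and that either $T\Pi_1\cap\bW=0$ or $\cY=M$. Finally, let
$U\ni y,w$ be a subspace of the span of the words, and put
\[
\delta:=\dim U'-\dim U,\qquad\eta:=\dim\bW-\dim q(y,U).
\]
Then $\zeta$ satisfies \textup{(E1)--(E3)}, and $d\omega$ has rank at most
$12\delta+2\eta$ on the Zariski tangent space of this system at~$\zeta$.
\end{lemma}

\begin{proof}
Equations (E1) hold since the words lie in $M$, and (E2) hold since $w$ is
tangent to~$\cY$. Choose a basis of $U$ that contains $y$ and consists of linear
combinations of words with constant coefficients. The derivative of this basis
along a tangent vector is a map $\psi\colon U\to V$ with $\psi y=\dot y$, and
(E1) implies that $f(\psi u,u,u)=0$. By Lemma~\ref{lem.syzygy}, the restrictions
$\dot y|_{U'}$ form a space of dimension at most~$6\delta$. The same is true
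of~$\dot w$. Since $q(y,U)\subset U'\cap\bW$, the tangent vectors for which
$\dot y$ and $\dot w$ annihilate $\bW$ form a subspace of codimension at most
$12\delta+2\eta$. We show that $\dot\omega=0$ on this subspace.

Near $\zeta$, equations (E2) state that $H_y$ has constant rank and that the
form $f(w,\cdot\,,\cdot\,)$ vanishes on its kernel. Thus, for $z_1,z_2\in P_0$,
there are $\dot z_1,\dot z_2\in V$ such that
\begin{gather}
q(\dot y,z_i)+q(y,\dot z_i)=0,\qquad i=1,2,\label{eq.first}\\
f(\dot w,z_1,z_2)+f(w,\dot z_1,z_2)+f(w,z_1,\dot z_2)=0.\label{eq.second}
\end{gather}
By~\eqref{eq.first}, we have $f(\dot y,z_1,z_2)=0$. Hence, $\dot y$ annihilates
$\bW+P_0'$, and $\dot y\in P$ by Lemma~\ref{lem.tight}(3). By
Lemma~\ref{lem.tight}(1) and~(2), we can write $q(w,z_2)=q(y,w')$ with
$w'\in W$. Then
\[
f(w,\dot z_1,z_2)=f(y,w',\dot z_1)=-f(\dot y,z_1,w')=0,
\]
since the last three arguments lie in $P$. The third term of~\eqref{eq.second}
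vanishes by symmetry. Thus, $\dot w$ annihilates $P_0'$, and $\dot w\in P$ as
well.

Now, $\dot\omega=q(\dot y,w)+q(y,\dot w)$, and the second term lies in~$\bW$. If
$\cY=M$, then the first term lies in $M'=\bW$. Otherwise,
$q(y,\dot y)\in T\Pi_1\cap\bW=0$, so that $\dot y\in P_0$ and the first term
lies in $\bW$ by Lemma~\ref{lem.tight}(2). In both cases,
$\dot\omega\in T\Pi_2\cap\bW=0$.
\end{proof}

In the next statement, all coordinates on $V\times V$ and on
$V\times V\times V^*$ form one group of weight~$m$.

\begin{lemma}\label{lem.count}
Let $Z\subset V\times V$ be a closed subvariety and $0\le c\le n$. Consider a
finite set of solutions $\zeta$ of \textup{(E1)--(E3)} such that $(x,y)\in Z$
and $d\omega$ has rank at most $c$ on the Zariski tangent space of the system
at~$\zeta$. Then the corresponding triples $(x,y,\omega)$ lie in a variety
$Z'\subset V\times V\times V^*$ with
\[
\dim\omega(Z')\le c,\qquad D(Z')\le m^cD(Z)\,\Theta.
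\]
\end{lemma}

\begin{proof}
Give weight $m$ to $x,y$ and weight $1$ to all other coordinates. Put $w_0:=w$,
and introduce the vectors $w_i=L_y^iw$ as new coordinates, subject to
\begin{equation}\label{eq.chain}
H_xw_i=H_yw_{i-1},\qquad0<i<m.
\end{equation}
Replace the remaining inverses $H_x^{-1}$ in the words with adjugate matrices;
this does not affect the scheme defined on~$\cX$. Each word then has cost at
most $6J+1$, so equations (E1)--(E3) have cost at most $\kappa:=21J$. Let
$e:=\dim\cX=(2J+3)n$. We replace the system with $e$ generic linear combinations
$g_1,\dots,g_e$ of its equations, which does not change the tangent spaces at
the given points.

Consider the variety $\Sigma_\Lambda$ of Lemma~\ref{lem.polar}. To write down
its equations, introduce multipliers $\mu_i\in V$ for~\eqref{eq.chain} and the
Lagrangian
\[
\Phi:=\langle q(y,w),\ell\rangle-\sum_j\lambda_jg_j
+\sum_{0<i<m}\bigl(f(y,w_{i-1},\mu_i)-f(x,w_i,\mu_i)\bigr).
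\]
Put $F_i:=\sum_j\lambda_j\,\partial g_j/\partial w_i$ and $\mu_m:=0$. The
derivatives of $\Phi$ with respect to $w_1,\dots,w_{m-1}$ vanish if and only if
\begin{equation}\label{eq.adjoint}
H_xμ_i=H_y\mu_{i+1}-F_i,\qquad0<i<m.
\end{equation}
(This is the reverse mode of differentiation, cf.\ Baur and
Strassen~\cite{BS}.) The remaining equations of $\Sigma_\Lambda$ are $g_j=0$ and
the vanishing of the derivatives of $\Phi$ with respect to $x,y,w,p_j$. These
are $2e$ equations of cost at most $\kappa+2$.

We construct the part of $\Sigma_\Lambda$ lying over $Z$ in four steps. After
each step, we discard the components on which $\det H_x$ vanishes. Since
\eqref{eq.chain} and~\eqref{eq.adjoint} determine $w_i$ and~$\mu_i$, the
remaining components have dimension at most~$3e$. The factors by which the
weighted degree grows are given by Lemma~\ref{lem.Bezout}.
\begin{enumerate}
\item Adjoin $w_i$, $p_j$, $\lambda$, and $\ell\in\Lambda$, and
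impose~\eqref{eq.chain}. These are fewer than $nm$ equations of cost at most
$1+1/m$, so the factor is $C^m$.
\item Adjoin $\omega$ and all $F_i$ as coordinates. The factor is
$(3e+1)^2(\kappa+1)^{3e}$.
\item Adjoin $\mu_i$ and impose~\eqref{eq.adjoint}. As the $F_i$ are now
coordinates, the factor is again~$C^m$.
\item Impose the remaining equations. The factor is $(\kappa+2)^{2e}$.
\end{enumerate}
The product is at most $J^{CJm}$. By Lemma~\ref{lem.polar}, the resulting
variety contains lifts of all given points, and its image under $\omega$ has
dimension at most~$c$. It remains to apply
Lemma~\ref{lem.Bezout}\eqref{i.project}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.few}}\label{proof.few}
Consider a finite collection of nonzero subspaces $M$ as in the statement. For
each of them, choose $P$ and varieties $\Gamma$, $\cY$ as in
Lemma~\ref{lem.idempotent}. Losing a factor polynomial in~$m$, we can assume
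that the following numbers are the same for all~$M$: the dimensions $b:=\dim M$
and $r:=\dim\cY$, and the ranks $\rho$ and $\tilde\rho$ of $H_y$ at generic
points of $\cY$ and~$M$, respectively. We apply Lemma~\ref{lem.count} twice.

Take generic affine subspaces $\Pi_1,\Pi_2\subset V^*$ of codimension~$r$ and
$\Pi_3\subset V$ of codimension $n-\sigma-r$. By~\eqref{eq.finite}, the $n$
quadratic equations $q(y)=q(x,y)$ define a variety of dimension~$n$. Hence,
\[
Z_0:=\{(x,y)\in V\times V\mid q(y)=q(x,y),\ q(y)\in\Pi_1,\ x\in\Pi_3\}
\]
has dimension at most $\sigma$, and $D(Z_0)\le2^{n+r}m^\sigma$.

For each $M$, the variety $q(\cY)$ has dimension~$r$. The fiber of $\Gamma$ over
a generic point $y\in\cY$ is dense in the affine space $y+(N\cap K)$, as both
have dimension $n-\sigma-r$. Furthermore, $H_y\colon W\to\bW$ is bijective.
Therefore, there are generic $(x,y)\in\Gamma$ and $w\in W$ with $(x,y)\in Z_0$
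and $q(y,w)\in\Pi_2$. Fix them, together with generic $p_j\in N$. By
Lemmas~\ref{lem.idempotent} and~\ref{lem.rigid}, we can apply
Lemma~\ref{lem.count} with $c=\lfloor30m/J\rfloor+36$. Thus, the triples
$(x,y,\omega)$, one for each~$M$, lie in a variety $Z_1$ with
$D(Z_1)\le m^\sigma\Theta$.

Define new vectors $\tilde x$, $\tilde y$ by the quadratic equations
\begin{equation}\label{eq.new}
H_x(\tilde x-x)=\omega,\qquad H_{\tilde x}\tilde y=q(y).
\end{equation}
For the triple attached to $M$, the vector $\tilde x-x=L_yw$ is generic in~$W$,
and $x$ is generic in $y+(N\cap K)$. Since $N=W\oplus(N\cap K)$, the pair
$(y,\tilde x)$ is generic in $\cY\times N$. Hence, Lemma~\ref{lem.seed} applies
with $v=y$. It shows that $\tilde y$ is generic in~$M$ and that
$H_{\tilde x}^{-1}H_{\tilde y}$ has a cyclic vector in~$M$.

On the set where $x$ and $\tilde x$ are regular, equations~\eqref{eq.new} define
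a graph over~$Z_1$. Passing to this graph preserves the dimension of each
component and multiplies its degree by at most~$2^{2n}$. Projecting, we see that
all pairs $(\tilde x,\tilde y)$ lie in a variety $Z_2\subset V\times V$ with
$D(Z_2)\le m^\sigma\Theta$.

Now consider system (E1)--(E3) with $\tilde\rho$ instead of $\rho$, with $V^*$
instead of~$\Pi_1$, and with a new generic affine subspace
$\tilde\Pi\subset V^*$ of codimension~$b$ instead of~$\Pi_2$. For each~$M$, let
$\tilde\omega$ be the point $M'\cap\tilde\Pi$, and define $\tilde w\in M$ by
$q(\tilde y,\tilde w)=\tilde\omega$. Then $\tilde w$ is a cyclic vector, so the
words of $(\tilde x,\tilde y,\tilde w,p_1,\dots,p_{2J})$ span~$M$.
Lemma~\ref{lem.rigid} applies with $\cY=U=M$ and $\delta=\eta=0$. By
Lemma~\ref{lem.count} with $c=0$, the triples $(\tilde x,\tilde y,\tilde\omega)$
lie in a variety with at most $m^\sigma\Theta$ components, on each of which
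$\tilde\omega$ is constant.

Since $\tilde\Pi$ is generic, distinct spaces $M'$ give distinct points
$\tilde\omega$. Finally, $M$ is an irreducible component of $q^{-1}(M')$, which
has at most $2^n$ components. Thus, there are at most $m^\sigma\Theta$
subspaces~$M$.
\qed

\section{Proofs of the main results}\label{S.proofs}
It remains to combine Theorems~\ref{th.one} and~\ref{th.few} by counting flags
of ideals in two ways.

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
For the lower bound, split the $2m$ coordinates of the Fermat cubic into pairs
$\{i,j\}$ and impose $z_i=\epsilon z_j$, $\epsilon^3=-1$, for each pair. This
gives $3^m(2m-1)!!$ planes.

For the upper bound, we can assume that $m$ is large. Given a plane~$P$, put
$M_0:=P$ and $M_{j+1}:=M_j^-$ for as long as $s_j:=s(M_j,P)\ge m/J$. The process
stops at an ideal $M$ with $s(M,P)<m/J$. Put $s:=\dim P/M=\sum s_j$, the sum
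running over the steps that have been made.

By Lemma~\ref{lem.ideal}(1), each quotient $M_j/M_{j+1}$ is a submodule of a
direct sum of one-dimensional modules. Hence, it is itself a direct sum of $s_j$
one-dimensional modules. Adding the summands in an arbitrary order, we obtain at
least
\begin{equation}\label{eq.orders}
\prod_js_j!\ge\Bigl(\frac m{3J}\Bigr)^s
\end{equation}
flags $M=E_0\subset E_1\subset\dots\subset E_s=P$ of ideals of~$P$ with
$\dim E_i/E_{i-1}=1$.

For such a flag, put $N_0:=N(E_0)$ and $N_i:=N_{i-1}\cap N(E_i)$, and let
$\sigma_0:=\codim N_0$ and $\sigma_i:=\dim N_{i-1}/N_i$. Since $P\subset N_s$,
we have $\sum\sigma_i\le m$. There are at most $C^m$ possible sequences
$(s;\sigma_0,\dots,\sigma_s)$. By Theorems~\ref{th.few} and~\ref{th.one}, the
number of flags with a given sequence, over all planes, is at most
\[
m^{\sigma_0}\Theta\prod_{i=1}^s(Cm)^{\sigma_i+1}\le m^{m+s}\Theta.
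\]
Dividing by~\eqref{eq.orders} and summing over the sequences, we find that the
number of planes is at most $(CJ)^mm^m\Theta$. The factor $(CJ)^m$ can be
absorbed in~$\Theta$, and the theorem follows, since $m=k+1$.
\qed

\subsection{Proof of Addenda~\ref{ad.real} and~\ref{ad.Fermat}}\label{proof.add}
Among the planes in the Fermat cubic listed above, $(2m-1)!!$ are real. Together
with Theorem~\ref{th.main}, this proves Addendum~\ref{ad.real}.

In a plane $P$ of Fermat type, each coordinate subspace is an ideal. Hence, $P$
has $m!$ complete flags of ideals starting from $E_0=0$. As in
\S\ref{proof.main}, Theorem~\ref{th.one} bounds the total number of such flags
by $C^mm^{2m}$. Thus, there are at most $C^mm!$ planes of Fermat type.
\qed

\subsection{Concluding remarks}
The error term in Theorem~\ref{th.main} comes from balancing two factors in
\S\ref{S.few}. The $2J$ auxiliary vectors $p_j$ cost $J^{CJm}$, and the $O(m/J)$
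parameters that they leave undetermined cost $m^{Cm/J}$. We do not know whether
$\nu_k\le C^kk!$. Our argument also relies on the gradient map being quadratic,
and it does not address hypersurfaces of degree $d\ge4$.

\begin{thebibliography}{9}

\bibitem{BS}
W.~Baur and V.~Strassen, \emph{The complexity of partial derivatives},
Theoret. Comput. Sci. \textbf{22} (1983), 317--330.

\bibitem{BM}
R.~Beheshti and S.~Mukhopadhyay, \emph{Higher-order tangent lines to smooth
hypersurfaces}, arXiv:2610.28558.

\bibitem{BFP}
D.~Bricalli, F.~F. Favale, and G.~P. Pirola, \emph{On the irreducibility of
Hessian loci of cubic hypersurfaces}, arXiv:2406.12024.

\bibitem{DIO}
A.~Degtyarev, I.~Itenberg, and J.~C. Ottem, \emph{Planes in cubic fourfolds},
arXiv:2105.13951.

\bibitem{Flanders}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

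\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{ST}
M.~Safey El Din and P.~Tr\'ebuchet, \emph{Strong bi-homogeneous B\'ezout theorem
and its use in effective real algebraic geometry}, preprint, 2006.

\bibitem{Starr}
J.~M. Starr, appendix to T.~D. Browning and D.~R. Heath-Brown, \emph{The density
of rational points on non-singular hypersurfaces, II}, Proc. London Math. Soc.
(3) \textbf{93} (2006), 273--303.

\end{thebibliography}

\end{document}
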